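\documentclass[11pt,draftcls]{IEEEtran}
\onecolumn
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vo}{\mathbf{o}}
\newcommand{\vM}{\mathbf{M}}
\newcommand{\vY}{\mathbf{Y}}
\newcommand{\vpsi}{\boldsymbol{\psi}}
\newcommand{\vmu}{\boldsymbol{\mu}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vD}{\boldsymbol{\Delta}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
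\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{K_{\mathtt{LQR}}}
\newcommand{\PL}{\Psi_{\mathtt{LQR}}}
\newcommand{\KLi}{K_{\mathtt{LQR},i}}
\newcommand{\PLi}{\Psi_{\mathtt{LQR},i}}
\newcommand{\CUB}{C_{\mathtt{UB}}}
\newcommand{\dhat}[1]{\hat{\hat{#1}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tow}{tow}

\title{Communication over LQG Control Systems: The Optimal Code Size to Within a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A controller that regulates a linear quadratic Gaussian (LQG) system can also signal a message to an observer of the measurements. Rips and Sabag bounded the capacity of this problem by a convex optimization, and Jahangiri and Talebi showed that the bound is tight. We prove that the same optimization determines the largest number of messages at blocklength $n$ and error probability $\eps$, up to a constant factor. The result holds for vector systems, and it is uniform over error probabilities ranging from a constant to the reciprocal of a tower of exponentials. For fixed $\eps$, the second-order term of the logarithm of the code size is an explicit negative multiple of the iterated logarithm $\log^* n$. This is new even for the memoryless Gaussian channel with feedback, where the known bounds differ by a term of order $\sqrt{n\log n}$. For a fixed rate below capacity, we find to first order the height of the tower that governs the optimal error probability. Achievability rests on an explicit Schalkwijk--Kailath scheme. The scheme also covers the previously open case in which the optimal input has an independent Gaussian component.
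\end{abstract}

\section{Introduction}
An agent that steers a physical system reveals information by the way it steers. If it accepts a higher control cost, it can shape its actions so that anyone who measures the system recovers a message, with no dedicated link. Rips and Sabag \cite{RS} call this the \emph{communication-control} (CC) problem and study it for linear Gaussian systems with measurement feedback. Its capacity is now known \cite{RS,JT}. Capacity, however, gives only the exponential growth rate of the number of messages when the error probability vanishes. It says neither how much is lost at a finite horizon nor what a prescribed reliability costs. We answer both questions up to a constant factor in the number of messages.

\subsection{The setup}
We use the model of \cite{RS},
\begin{align}\label{eq:SS}
\vs_{i+1}&=F\vs_i+G\vx_i+\mathbf w_i,\nonumber\\
\vy_i&=H\vs_i+J\vx_i+\mathbf v_i,
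\end{align}
with state $\vs_i\in\mathbb R^k$, input $\vx_i\in\mathbb R^m$ and measurement $\vy_i\in\mathbb R^\ell$. The pairs $(\mathbf w_i,\mathbf v_i)$ are i.i.d. zero-mean Gaussian, with covariances $W$ and $V\succ0$ and cross-covariance $L$. They are independent of $\vs_1\sim\mathcal N(0,\Sigma_1)$.

A message $\vM$ is uniform on a set of size $N$ and independent of the noise and of $\vs_1$. Under a \emph{policy} of length $n$, the controller chooses $\vx_i$ as a function of $(\vM,\vy^{i-1})$, and the observer computes an estimate $\widehat\vM$ from $\vy^n$. Given weights $Q\succeq0$ and $R\succ0$, the policy is \emph{$p$-admissible} if
\begin{align}\label{eq:cost}
\cJ_n\triangleq\frac1n\E\Big[\vs_{n+1}^TQ\vs_{n+1}+\sum_{i=1}^n(\vs_i^TQ\vs_i+\vx_i^TR\vx_i)\Big]\le p .
\end{align}
Our object of study is
\[
N^*(n,\eps,p)\triangleq\max\{N:\text{some $p$-admissible policy of length $n$ has }\Pr(\widehat\vM\ne\vM)\le\eps\}.
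\]
The capacity $C_{\mathtt{LQG}}(p)$ is the supremum of $\liminf\frac1n\log N$ over sequences of $p$-admissible policies with vanishing error probability.

Let $T_0=J$ and $T_j=HF^{j-1}G$, $j\ge1$, be the impulse response of the system. If it vanishes identically, the measurements are independent of the message. We exclude this case and define the \emph{delay}
\[
d\triangleq\min\{j\ge0:T_j\ne0\}.
\]

\begin{remark}
With $Q=0$ and a stable $F$, the model describes multiple-input multiple-output Gaussian channels with feedback, colored noise and intersymbol interference, under an expected power constraint. The additive white Gaussian noise (AWGN) channel is the simplest instance.
\end{remark}

\subsection{Approach and Related Work}
Earlier work on the CC problem evaluates a limit of directed informations. We work with codes directly, and use both sides of the convex optimization in \cite{RS}. A primal solution defines a coding scheme. A dual solution controls the likelihood ratio against an auxiliary output law, in the spirit of the meta-converse \cite{PPV}.

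\textbf{The capacity of LQG systems:}
Systems with an observed state were treated in \cite{CKL,PT,CG}, and a multi-letter characterization for measurement feedback appears in \cite{CL}. Building on \cite{SKH,SKHisit}, Rips and Sabag \cite{RS} derived a convex upper bound on the capacity and proved it tight for nondegenerate scalar systems. Jahangiri and Talebi \cite{JT} then proved tightness for vector systems, at every budget above the minimal control cost. To our knowledge theirs is the strongest earlier result on this problem. It is a first-order statement for vanishing error probability. Our proofs do not use it, and they recover it under the regularity conditions of \cite{RS}. (The hypotheses of \cite{JT} also admit some non-stabilizing controllers, which we do not consider.)

\textbf{Explicit feedback schemes:}
The scheme of Schalkwijk and Kailath \cite{SK} repeatedly transmits the receiver's estimation error. Versions for channels with memory, with a message point of bounded dimension, were developed in \cite{Ordentlich,Elia,Kim}. For scalar channels with a nonwhite rational noise spectrum, Fay and Sabag \cite{FS} showed that the optimal input has no independent Gaussian component, and they obtained a capacity-achieving scheme with doubly exponential error decay. Like them, we begin by loading the message into a state vector. In LQG systems the independent component can be nonzero, and finding an explicit scheme for that case is posed as an open problem in \cite{RS}.

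\textbf{The AWGN channel with feedback:}
Gallager and Nakibo\u{g}lu \cite{GN}, continuing work of Kramer and Zigangirov, showed that below capacity the optimal error probability is the reciprocal of a tower whose height is linear in $n$. We adapt two of their ideas: retransmitting an integer error with rapidly growing amplitude, and the principle that one use of feedback gains at most one exponential. For fixed $\eps$, Truong, Fong and Tan \cite{TFT} combined that scheme with abandoning a fraction of the messages, a device we also use. They found the first-order term. They bounded the second-order term from above by $O(\sqrt{n\log n})$, and from below by a negative multiple of any fixed iterate of the logarithm.

\subsection{Contribution}
We determine $\log N^*(n,\eps,p)$ up to an additive constant, for systems of any dimension and any initial covariance. Two consequences are the exact second-order term at fixed error probability, which closes the gap left in \cite{TFT}, and the extension of the reliability result of \cite{GN} to LQG systems. We also construct an explicit optimal scheme for every such system, which solves the open problem of \cite{RS} mentioned above.

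The main new tool in the converse is Lemma~\ref{lem:density}. It shows that the Lagrangian bound on the mean of the information density continues to hold, up to a constant, for the mean of a positive part. This removes the fluctuations of order $\sqrt n$.

\subsection{Paper Structure}
Section~\ref{sec:prelim} collects preliminaries and defines an equivalent channel. The results are stated in Section~\ref{sec:main} and illustrated in Section~\ref{sec:examples}. Section~\ref{sec:derivation} deduces them from six lemmas, whose proofs are in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We write $\vx^i=(\vx_1,\dots,\vx_i)$, $|v|_\Lambda^2=v^T\Lambda v$ and $x^+=\max\{x,0\}$. A matrix is stable if its spectral radius is below one. Logarithms are natural, and $\mathsf H$ denotes entropy. The tower function and the iterated logarithm are
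\[
\tow(0)=1,\qquad \tow(j+1)=e^{\tow(j)},\qquad \log^*x=\min\{j\ge0:\tow(j)\ge x\}.
\]
The letter $c$ denotes a finite positive constant whose value may change at each occurrence, and $\rho<1$ is a constant sufficiently close to one. Constants depend only on the system and on the parameters or compact ranges fixed in the statement at hand. They never depend on the blocklength or on the policy.

\subsection{Kalman filtering and LQG control}
The controller's estimate $\hat\vs_i=\E[\vs_i|\vM,\vy^{i-1}]$ satisfies $\hat\vs_1=0$ and
\begin{align}\label{eq:KF}
\hat\vs_{i+1}=F\hat\vs_i+G\vx_i+K_{p,i}(\vy_i-H\hat\vs_i-J\vx_i).
\end{align}
Here $\Psi_i=H\Sigma_iH^T+V$ and $K_{p,i}=(F\Sigma_iH^T+L)\Psi_i^{-1}$, and the error covariance evolves as $\Sigma_{i+1}=F\Sigma_iF^T+W-K_{p,i}\Psi_iK_{p,i}^T$. The control recursion starts from $E_{n+1}=Q$ and reads
\begin{align*}
\PLi&=R+G^TE_{i+1}G,\qquad \KLi=\PLi^{-1}G^TE_{i+1}F,\\
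E_i&=F^TE_{i+1}F+Q-\KLi^T\PLi\KLi .
\end{align*}
As in \cite{RS}, we assume throughout that both recursions converge to stabilizing solutions, which are written without the index $i$. Thus $F-K_pH$ and $F-G\KL$ are stable, and the convergence is geometric (see the Appendix).

The standard completion of squares \cite{Astrom} gives, for every policy of finite cost,
\begin{align}\label{eq:squares}
n\cJ_n=\Tr(E_1\Sigma_1)+\sum_{i=1}^n\Big(\Tr(E_{i+1}W)+\E|\vx_i+\KLi\vs_i|^2_{\PLi}\Big).
\end{align}
The minimal asymptotic cost is
\[
\cJ^*=\Tr(EW)+\Tr(\KL^T\PL\KL\Sigma)=\Tr(K_p\Psi K_p^TE)+\Tr(\Sigma Q).
\]

\subsection{The convex optimization and an equivalent channel}
In block form, the upper bound of \cite[Theorem 1]{RS} is
\begin{align}\label{eq:UB}
\CUB(p)\triangleq\max_{\Upsilon}\ &\frac12\log\frac{\det\big((H\ \ J)\Upsilon(H\ \ J)^T+\Psi\big)}{\det\Psi}\\
\text{s.t. }\ &\Upsilon=\begin{pmatrix}\hat\Sigma&\Gamma^T\\ \Gamma&\Pi\end{pmatrix}\succeq0,\qquad
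\Tr\big(\PL(\KL\ \ I)\Upsilon(\KL\ \ I)^T\big)\le p-\cJ^*,\nonumber\\
&\begin{pmatrix}F&G\\H&J\end{pmatrix}\Upsilon\begin{pmatrix}F&G\\H&J\end{pmatrix}^T+\begin{pmatrix}K_p\\I\end{pmatrix}\Psi\begin{pmatrix}K_p\\I\end{pmatrix}^T\succeq\begin{pmatrix}\hat\Sigma&0\\0&0\end{pmatrix}.\nonumber
\end{align}
The independent input component mentioned earlier has covariance $M=\Pi-\Gamma\hat\Sigma^\dagger\Gamma^T$.

Identity \eqref{eq:squares} suggests treating the deviation from the LQG control law as a channel input. Define
\begin{align}\label{eq:bars}
\bar A&=F-K_pH-(G-K_pJ)\KL,& \bar B&=(G-K_pJ)\PL^{-1/2},\nonumber\\
\bar C&=\Psi^{-1/2}(H-J\KL),& D&=\Psi^{-1/2}J\PL^{-1/2}.
\end{align}
Since $\bar A+\bar B\PL^{1/2}\KL=F-K_pH$ and $\bar A+K_p\Psi^{1/2}\bar C=F-G\KL$, this realization is stabilizable and detectable. Its Kalman decomposition, in a suitable basis, is therefore
\begin{align}\label{eq:decomp}
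\bar A=\begin{pmatrix}A_o&A_{12}&*\\0&A&*\\0&0&A_u\end{pmatrix},\qquad
\bar B=\begin{pmatrix}B_o\\B\\0\end{pmatrix},\qquad
\bar C=\begin{pmatrix}0&C&*\end{pmatrix},
\end{align}
with $A_o$ and $A_u$ stable, $(A,B)$ controllable and $(A,C)$ observable. The order $k_0\le k$ of $A$ may be zero. The \emph{equivalent channel} is
\begin{align}\label{eq:channel}
\tilde\vz_{i+1}=A\tilde\vz_i+B\vu_i,\qquad \tilde\vy_i=C\tilde\vz_i+D\vu_i+\tilde\ve_i,\qquad \tilde\vz_1=0,
\end{align}
where the noise $\tilde\ve_i$ is white up to a transient (Lemma~\ref{lem:channel}).

For a matrix $X\succeq0$ with diagonal blocks $X_{11}$ and $X_{22}$ of orders $k_0$ and $m$, let
\begin{align*}
\Omega&=I+(C\ \ D)X(C\ \ D)^T,\qquad K=(A\ \ B)X(C\ \ D)^T\Omega^{-1},\\
\cR(X)&=(A\ \ B)X(A\ \ B)^T-K\Omega K^T,
\end{align*}
and define, for $P\ge0$,
\begin{align}\label{eq:f}
f(P)\triangleq\max\Big\{\tfrac12\log\det\Omega:\ X\succeq0,\ \Tr X_{22}\le P,\ X_{11}\preceq\cR(X)\Big\}.
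\end{align}
Lemma~\ref{lem:factor} shows that $f(P)=\CUB(\cJ^*+P)$ for $P>0$.

\section{Main Results}\label{sec:main}
We begin with the characterization of the code size, specialize it to two asymptotic regimes, and then describe the scheme.

\begin{theorem}[The optimal code size]\label{thm:main}
Fix $p>\cJ^*$ and $\eps_0,\tau_0\in(0,1)$. For $0<\eps\le\eps_0$, let
\[
t=n-(d+1)\log^*(n/\eps).
\]
There is a constant $c$, independent of $n$ and $\eps$, such that whenever $n\ge c$ and $t\ge\tau_0n$,
\begin{align}\label{eq:main}
\left|\,\log N^*(n,\eps,p)-t\,\CUB\!\left(\cJ^*+\frac{n\,(p-\cJ^*)}{(1-\eps)\,t}\right)\right|\le c .
\end{align}
\end{theorem}

The formula reflects the structure of a nearly optimal policy. The policy gives up on a fraction of about $\eps$ of the messages. For the others, it spends the excess budget $n(p-\cJ^*)$ during the first $t$ steps. The remaining steps carry essentially no new information and incur a bounded excess cost. They reduce the error probability, by one exponential for every $d+1$ steps.

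\subsection{Fixed error probability and fixed rate}
\begin{corollary}[The second-order term]\label{cor:second}
Fix $p>\cJ^*$ and $\eps\in(0,1)$. Let $p_\eps=\cJ^*+\frac{p-\cJ^*}{1-\eps}$ and
\[
g_\eps=\CUB(p_\eps)-(p_\eps-\cJ^*)\,\CUB'(p_\eps),
\]
where $\CUB'$ is the right derivative. Then $g_\eps>0$ and
\[
\log N^*(n,\eps,p)=n\,\CUB(p_\eps)-(d+1)\,g_\eps\log^*n+O(1).
\]
\end{corollary}

In particular, the $\eps$-capacity is $\CUB(p_\eps)$ and the strong converse fails. Letting $\eps\to0$ here, and taking $\eps=1/n$ in Theorem~\ref{thm:main}, recovers the identity $C_{\mathtt{LQG}}(p)=\CUB(p)$ of \cite{JT}.

\begin{corollary}[Reliability below capacity]\label{cor:tower}
Fix $p>\cJ^*$ and $0<\mathsf R<\CUB(p)$. Let $\eps_n^*$ be the infimum of the error probability over $p$-admissible policies of length $n$ with at least $e^{n\mathsf R}$ messages. Then
\[
\lim_{n\to\infty}\frac1n\log^*\frac1{\eps_n^*}=\frac{1-\tau}{d+1},
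\]
where $\tau\in(0,1)$ is the unique solution of $\tau\,\CUB\big(\cJ^*+(p-\cJ^*)/\tau\big)=\mathsf R$.
\end{corollary}

\subsection{An explicit optimal scheme}\label{subsec:scheme}
We describe the scheme on the channel \eqref{eq:channel}; Lemma~\ref{lem:channel} converts it into a policy. Its parameters are a power $P>0$ and integers $t,\nu\ge1$.

Let $X$ be an optimizer of \eqref{eq:f} and put $r=k_0+m$. Let $Z_1$ and $Z_2$ be the first $k_0$ and the last $m$ rows of $X^{1/2}$, and let $\cC=CZ_1+DZ_2$. Lemma~\ref{lem:factor} constructs an $r\times r$ matrix $\cA$ with
\begin{align}\label{eq:factor}
AZ_1+BZ_2=Z_1\cA,\qquad \cA^T\cA=I+\cC^T\cC .
\end{align}
Take a singular value decomposition of its $t$th power, $\cA^t=\sum_{j=1}^r\sigma_j\mathsf p_j\mathsf q_j^T$. The messages are the vectors $a\in\mathbb Z^r$ with $0\le a_j<\sigma_j$, and $a$ is represented by the point
\[
\theta=\frac1{\sqrt r}\sum_{j=1}^r\frac{a_j}{\sigma_j}\,\mathsf q_j,\qquad|\theta|\le1 .
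\]
Whenever a summand of the channel state is a function of past outputs, both terminals subtract its response from all later outputs, and we drop it from the state. The scheme has four phases.

\begin{enumerate}
\item \textbf{Loading ($k$ steps).} The encoder steers the state from $0$ to $Z_1\theta$ with the input of least energy.

\item \textbf{Refinement ($t$ steps).} Index these steps by $i=1,\dots,t$ and set $\vxi_1=\theta$. At step $i$ the state is $Z_1\vxi_i$. The encoder sends $\vu_i=Z_2\vxi_i$, sees the output $\cC\vxi_i+\tilde\ve_i$, and sets
\begin{align}\label{eq:xi}
\vxi_{i+1}=\cA\vxi_i-\cA^{-T}\cC^T(\cC\vxi_i+\tilde\ve_i).
\end{align}
By \eqref{eq:factor}, the next state is $Z_1\cA\vxi_i$, which is $Z_1\vxi_{i+1}$ plus a known summand. At the end the observer knows $\cA^t\theta-\vxi_{t+1}$. It rounds $\sqrt r\,\mathsf p_j^T(\cA^t\theta-\vxi_{t+1})$ to the nearest integer $\hat{\mathbf a}_j$.

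\item \textbf{Clearing ($k$ steps).} The encoder steers the state from $Z_1\vxi_{t+1}$ to $0$ with the input of least energy.

\item \textbf{Correction ($\nu$ rounds of $d+1$ steps).} Fix a bijection $\mathbb Z^r\to\mathbb Z$ of polynomial growth, and let $\vD_0$ be the image of $a-\hat{\mathbf a}$. Fix an input direction $\mathsf w$ and a unit output direction $\mathsf v$ between which the impulse response of \eqref{eq:channel} equals $1$ at lag $d$. Let $h_l$ be this response at lag $d+l(d+1)$, so that $h_0=1$. For a large constant $\beta$, define gains $\gamma_j$ by
\[
\sum_{l=1}^jh_{j-l}\gamma_l=\beta\tow(j),\qquad j\ge1 .
\]
In round $j$ the encoder sends $\gamma_j\vD_{j-1}\mathsf w$, followed by $d$ zeros. The last output of the round, projected on $\mathsf v$, is $\sum_{l\le j}h_{j-l}\gamma_l\vD_{l-1}$ plus a noise sample $\mathbf n_j$. The observer knows the differences $\vD_{l-1}-\vD_{j-1}$, so it can form $\beta\tow(j)\vD_{j-1}+\mathbf n_j$. It divides by $\beta\tow(j)$ and rounds to an integer $\hat\vD_{j-1}$, and the encoder sets $\vD_j=\vD_{j-1}-\hat\vD_{j-1}$. After the last round, the observer takes $\sum_{j<\nu}\hat\vD_j$ as the value of $\vD_0$ and corrects $\hat{\mathbf a}$ accordingly.
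\end{enumerate}

\begin{theorem}[Performance of the scheme]\label{thm:scheme}
Let $P$ range over a compact subset of $(0,\infty)$, and let $t,\nu\ge1$. The scheme defines a policy of length $n=t+(d+1)\nu+2k$ with
\[
\log N\ge t\,\CUB(\cJ^*+P).
\]
Conditionally on each message, its error probability is at most $1/\tow(\nu)$, and its cost satisfies $n\cJ_n\le n\cJ^*+tP+c$.
\end{theorem}

\begin{remark}
No assumption is made on $M$. The vector $\vxi_i$ has $m$ more coordinates than the channel state. Its projection on $\ker Z_1$ plays the role of the independent input component, so that no fresh randomness is needed.
\end{remark}

\section{Examples}\label{sec:examples}
\subsection{The AWGN channel}
Let $F=G=H=Q=L=0$ and $J=V=R=1$. Then $\cJ^*=0$, $d=0$ and $\CUB(p)=\frac12\log(1+p)$. With $p_\eps=p/(1-\eps)$, Corollary~\ref{cor:second} reads
\[
\log N^*(n,\eps,p)=\frac n2\log(1+p_\eps)-\frac12\Big(\log(1+p_\eps)-\frac{p_\eps}{1+p_\eps}\Big)\log^*n+O(1).
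\]
This sharpens both bounds of \cite[Theorem 1]{TFT}. Corollary~\ref{cor:tower} gives the growth rate of the tower height found in \cite{GN}.

\subsection{A scalar plant with delay}
Consider a scalar system with $J=0$ and $GH\ne0$, so that $d=1$, $D=0$ and $A=F-K_pH-G\KL$. Put
\[
\mathsf s=B^2C^2P=\frac{G^2H^2P}{\Psi\,\PL}.
\]
In \eqref{eq:f} we may take $X_{22}=P$. In the variables $x=C^2X_{11}$ and $v=B|C|X_{12}/\sqrt{X_{11}}$, the problem is to maximize $\frac12\log(1+x)$ subject to
\[
v^2\le\mathsf s,\qquad x\le\frac{(A\sqrt x+v)^2}{1+x}+\mathsf s-v^2 .
\]
The last expression has its unique maximum in $v$ at $A/\sqrt x$, where it equals $A^2+\mathsf s$. Suppose that $\mathsf s(A^2+\mathsf s)>A^2$. Then $f(P)=\frac12\log(1+A^2+\mathsf s)$, and every optimizer has $v^2<\mathsf s$, which means $M>0$. Theorem~\ref{thm:scheme} attains this rate with a two-dimensional message point. If the same condition holds at $P=p_\eps-\cJ^*$, then, with $\mathsf s$ evaluated there,
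\[
\log N^*(n,\eps,p)=\frac n2\log(1+A^2+\mathsf s)-\Big(\log(1+A^2+\mathsf s)-\frac{\mathsf s}{1+A^2+\mathsf s}\Big)\log^*n+O(1).
\]

\section{Derivation of the Main Results}\label{sec:derivation}
We state six lemmas and then deduce the results from them. The first lemma transfers codes from the equivalent channel to the control system.

\begin{lemma}[From codes to policies]\label{lem:channel}
Every feedback code for \eqref{eq:channel} can be run as a policy on \eqref{eq:SS}. The resulting noise $\tilde\ve^n$ is zero-mean Gaussian and depends on neither the code nor the message. Its covariance is at most $I+OO^T$, where the $i$th block row $O_i$ of $O$ has norm at most $c\rho^i$. If $\E|\vu_i|^2\le c$ for all $i$, then
\[
n\cJ_n\le n\cJ^*+\sum_{i=1}^n\E|\vu_i|^2+c .
\]
The first nonzero term of the impulse response of \eqref{eq:channel} is at lag $d$.
\end{lemma}

The next two lemmas describe the solutions of the optimization. Equality in the Riccati constraint is the main part of the sufficient condition in \cite{RS}, and it is also central to \cite{JT,FS}. For a minimal realization it follows from the positive definiteness of the dual variable.

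\begin{lemma}[Optimality conditions]\label{lem:KKT}
The maximum in \eqref{eq:f} is attained, and $f$ is concave and nondecreasing, with $f(P)\le c\log(2+P)$. Let $P>0$, let $X$ be an optimizer with associated matrices $\Omega$ and $K$, and let $\lambda$ be the right derivative of $f$ at $P$. Then
\[
\cR(X)=X_{11},\qquad\lambda>0,\qquad g\triangleq f(P)-\lambda P>0,
\]
and there is a matrix $\Lambda\succ0$ such that, for all vectors $z$ and $u$,
\begin{align}
|Cz+Du|^2_{\Omega^{-1}}+|(A-KC)z+(B-KD)u|_\Lambda^2&\le|z|_\Lambda^2+2\lambda|u|^2,\label{eq:dissip}\\
\Tr(\Omega^{-1}+K^T\Lambda K)&=\ell-2\lambda P.\label{eq:trace}
\end{align}
If $P$ ranges over a compact subset of $(0,\infty)$, then $X$, $K$, $\Lambda$, $\lambda$ and $1/\lambda$ are bounded, and $A-KC$ stays in a compact set of stable matrices.
\end{lemma}

\begin{lemma}[Factorization]\label{lem:factor}
For $P>0$ and every optimizer of \eqref{eq:f}, there is a matrix $\cA$ that satisfies \eqref{eq:factor}, and $|\det\cA|=e^{f(P)}$. Moreover, $f(P)=\CUB(\cJ^*+P)$.
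\end{lemma}

We turn to the converse. In the next two lemmas, $P$ ranges over a compact subset of $(0,\infty)$, the quantities $\Omega,K,\Lambda,\lambda,g$ are those of Lemma~\ref{lem:KKT}, and the policy is any policy of finite cost. Let $\cF_i$ be the $\sigma$-field generated by $(\vM,\vy^i)$, and let
\[
\omega_i\triangleq\rho^i+\rho^{n-i}.
\]
This sequence bounds the transients of the two Riccati recursions, which cannot be ignored at the accuracy of Theorem~\ref{thm:main}.

\begin{lemma}[Representation of a policy]\label{lem:policy}
There are $\cF_{i-1}$-measurable vectors $\vu_i$, and $\cF_i$-measurable vectors $\ve_i\sim\mathcal N(0,I)$ independent of $\cF_{i-1}$, with the following properties.
\begin{enumerate}
\item[(a)] $\sum_{i=1}^n\E|\vu_i|^2\le n(\cJ_n-\cJ^*)+c$.
\item[(b)] A causal and causally invertible linear map takes $\vy^n$ to a sequence $\vpsi_i=\vmu_i+\ve_i$. Here $\vmu_i$ is a linear function of $(\vu^{i-d},\ve^{i-1})$ with deterministic coefficients bounded by $c$.
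\item[(c)] Let $\vz_1=0$ and $\vz_{i+1}=(A-KC)\vz_i+(B-KD)\vu_i-K\ve_i$. With $\ve_0=0$, let
\[
\vb_i=\sum_{j=1}^i\rho^{i-j}\big(1+|\vu_j|^2+|\ve_{j-1}|^2\big).
\]
Then $|\vz_i|^2+|\vmu_i|^2\le c\,\vb_i$ and $|\vmu_i-C\vz_i-D\vu_i|\le c\,\omega_i\sqrt{\vb_i}$.
\end{enumerate}
\end{lemma}

Let $\boldsymbol\pi_t$ be the posterior probability of the transmitted message given $\vy^t$, and let $\imath_t=\log(N\boldsymbol\pi_t)$ be the information density.

\begin{lemma}[Information density]\label{lem:density}
For $1\le t<n$, let $\cB=1+\max_{t<i\le n}\E|\vmu_i|^2$. Then
\[
\E\big[(\imath_t-tg)^+\big]+\frac{\cB}{c}\le\lambda\sum_{i=1}^n\E|\vu_i|^2+c .
\]
\end{lemma}

Without the positive part, this is a bound on the mutual information $\E[\imath_t]$. The positive part allows us to restrict the bound to any event. The last lemma says that a very reliable code must have delivered almost all of its information before its final rounds.

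\begin{lemma}[The final rounds]\label{lem:rounds}
Let $\vM$ be any finite-valued random variable and $\vo_0$ an observation of it. For $j=1,\dots,\nu$, let
\[
\vo_j=\phi_j(\vM,\vo_0,\dots,\vo_{j-1})+\mathbf n_j,
\]
where $\mathbf n_j$ is standard Gaussian in $\mathbb R^{(d+1)\ell}$ and independent of $(\vM,\vo_0,\dots,\vo_{j-1})$. Suppose that $\E|\phi_j|^2\le\cB$ for all $j$, with $\cB\ge1$. Suppose also that $\vM$ can be estimated from $\vo_0,\dots,\vo_\nu$ with error probability at most $\delta$, where $\log^*(1/\delta)\ge\nu-1$. Then
\[
I(\vM;\vo_1,\dots,\vo_\nu|\vo_0)\le c\,(1+\log\cB)^2 .
\]
\end{lemma}

\subsection{Proofs of the theorems and corollaries}
\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
By Lemma~\ref{lem:factor}, the number of messages is
\[
\prod_j\lceil\sigma_j\rceil\ge|\det\cA|^t=e^{t\,\CUB(\cJ^*+P)}.
\]
Fix a message. By Lemma~\ref{lem:channel}, the cost bound will follow if each input has bounded second moment and the total expected energy is at most $tP+c$.

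\emph{Refinement.} By \eqref{eq:factor}, the recursion \eqref{eq:xi} can be written as
\[
\vxi_{i+1}=\cA^{-T}(\vxi_i-\cC^T\tilde\ve_i),
\]
and the matrix $\cA^{-T}(I\ \ {-\cC^T})$ has orthonormal rows. By induction, $\vxi_i$ is the image of $(\theta,\tilde\ve^{i-1})$ under a matrix with orthonormal rows. Since $\theta\theta^T\preceq I$ and the noise covariance is at most $cI$, we have $\E[\vxi_i\vxi_i^T]\preceq cI$.

If the noise were white, the same argument would give $\E[\vxi_i\vxi_i^T]\preceq I$, and hence $\E|\vu_i|^2\le\Tr(Z_2Z_2^T)\le P$. Let $\mathcal T$ be the block lower-triangular Toeplitz matrix that maps the noise of this phase to its inputs. Each block row of $\mathcal T$ has Frobenius norm at most $\sqrt P$. By the Toeplitz structure, so does each block column. Therefore the term $OO^T$ in the noise covariance adds at most $P(\sum_i\|O_i\|)^2\le c$ to the energy, and this phase uses at most $tP+c$.

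\emph{Loading and clearing.} Since $(A,B)$ is controllable and $k\ge k_0$, these phases are feasible. They use energy at most $c|Z_1\theta|^2+c\,\E|Z_1\vxi_{t+1}|^2\le c$.

\emph{Correction.} We have $\sqrt r\,\mathsf p_j^T\cA^t\theta=a_j$, so $|a-\hat{\mathbf a}|\le c(1+|\vxi_{t+1}|)$. The vector $\vxi_{t+1}$ is Gaussian with bounded second moment, and thus $\E\vD_0^2\le c$.

For $j\ge1$, the integer $-\vD_j$ is the rounded value of $\mathbf n_j/(\beta\tow(j))$, where $\mathbf n_j$ is zero-mean Gaussian with bounded variance. Hence, for a large enough constant $\beta$,
\[
\E\vD_j^2\le\E\Big[\frac{4\mathbf n_j^2}{\beta^2\tow(j)^2}\,1\Big\{|\mathbf n_j|\ge\frac{\beta\tow(j)}2\Big\}\Big]\le e^{-3\tow(j)}=\tow(j+1)^{-3}.
\]
The coefficients $h_l$ grow at most exponentially, and so do those of the reciprocal of the power series $\sum_lh_lx^l$. It follows that
\[
|\gamma_j|\le\beta\sum_{l\le j}c^{j-l}\tow(l)\le c\tow(j).
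\]
Round $j$ thus has expected energy at most $c/\tow(j)$, which is summable. Decoding is correct if $\vD_\nu=0$, and $\Pr(\vD_\nu\ne0)\le\E\vD_\nu^2\le1/\tow(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
\nu=\log^*(n/\eps),\qquad P=\frac{n(p-\cJ^*)}{(1-\eps)t}.
\]
Then $P$ lies in a fixed compact subset of $(0,\infty)$. We must show that $|\log N^*-tf(P)|\le c$ for large $n$.

\underline{Achievability:}
Apply Theorem~\ref{thm:scheme} with $t-2k$ refinement steps, $\nu$ rounds and power $P-c_1/n$, where $c_1$ is a constant to be chosen. The length is $n$, and each message has error probability at most $\eps/n$. The concave function $f$ is Lipschitz on compact subsets of $(0,\infty)$, so $\log N\ge tf(P)-c$. In particular, $N\ge n$ for large $n$.

Keep the scheme for $\lceil(1-\eps+\eps/n)N\rceil$ messages, and use $\vu_i=0$ for the others. The error probability is then at most $(\eps-\eps/n)+\eps/n=\eps$. By Theorem~\ref{thm:scheme} and Lemma~\ref{lem:channel},
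\[
n(\cJ_n-\cJ^*)\le\Big(1-\eps+\frac2n\Big)\,t\Big(P-\frac{c_1}n\Big)+c\le n(p-\cJ^*)-(1-\eps_0)\tau_0c_1+c .
\]
Once $c_1/n\le P/2$, the constant $c$ in this display does not depend on $c_1$. A large $c_1$ therefore makes the policy $p$-admissible.

\underline{Converse:}
Consider a $p$-admissible policy with error probability at most $\eps$. We may assume that $\log N\ge tf(P)=tg+\lambda tP$. Lemmas~\ref{lem:policy}(a) and~\ref{lem:density} give
\begin{align}\label{eq:budget}
\E\big[(\imath_t-tg)^+\big]+\cB/c\le(1-\eps)\lambda tP+c .
\end{align}
Let $\cG\in\cF_t$ be an event of probability at least $(1-\eps_0)/2$. Suppose that the error probability given $\cG$ is at most $\delta$, where $\log^*(1/\delta)\ge\nu-1$. We claim that
\begin{align}\label{eq:key}
\Pr(\cG)(\log N-tg)\le(1-\eps)\lambda tP+\mathsf H(\vM|\vy^n,\cG)+c .
\end{align}

On $\cG$, the posterior probability of the transmitted message given $\vy^t$ and $\cG$ is $\boldsymbol\pi_t/\Pr(\cG|\vy^t)$. Since $x\log(1/x)\le1$,
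\begin{align}\label{eq:restrict}
\E\big[(\imath_t-tg)^+\big]\ge\E\big[1_\cG(\imath_t-tg)\big]\ge\Pr(\cG)(\log N-tg)-\mathsf H(\vM|\vy^t,\cG)-1 .
\end{align}
Divide the last $n-t$ steps into $\nu$ blocks of length $d+1$, and consider the block that follows time $t'$. By Lemma~\ref{lem:policy}(b), its outputs involve only the inputs $\vu^{t'+1}$, which are $\cF_{t'}$-measurable. The stacked vectors of the block therefore satisfy
\[
\vpsi=\E[\vmu|\cF_{t'}]+\mathcal L\,\ve,
\]
where $\mathcal L$ is deterministic and unit lower-triangular, with bounded entries. Let $\vo_j$ be $\mathcal L^{-1}\vpsi$ for the $j$th block, and let $\vo_0=\vy^t$. These observations have the form required in Lemma~\ref{lem:rounds}, with $c\cB$ in place of $\cB$. This remains true after conditioning on $\cG$, because the noise after time $t$ is independent of $\cF_t$ and $\Pr(\cG)$ is bounded below. Hence
\[
\mathsf H(\vM|\vy^t,\cG)\le\mathsf H(\vM|\vy^n,\cG)+c(1+\log\cB)^2 .
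\]
The last term exceeds the term $\cB/c$ of \eqref{eq:budget} by at most a constant. Combining this with \eqref{eq:budget} and \eqref{eq:restrict} proves \eqref{eq:key}. We now choose $\cG$.

\emph{Case 1: $\eps\le1/n$.} Let $\cG$ be the whole sample space and $\delta=\eps$. Since $n/\eps\le\eps^{-2}\le e^{1/\eps}$, we have $\log^*(1/\delta)\ge\nu-1$. Fano's inequality and \eqref{eq:key} give
\[
(1-\eps)\log N\le tg+(1-\eps)\lambda tP+c .
\]
As $\eps t\le1$, this implies $\log N\le tf(P)+c$.

\emph{Case 2: $\eps>1/n$.} Here $\nu\le\log^*(n^2)$, so $n-t\le c\log n$. Let $\cG=\{\boldsymbol\pi_t\ge e^{-\sqrt n}\}$, and let $\mathcal D$ be the event of correct decoding.

By \eqref{eq:budget}, $\cB\le cn$. Hence $(\vpsi_{t+1},\dots,\vpsi_n)$ lies in the cube $[-n^2,n^2]^{\ell(n-t)}$, except with probability at most $c/n$. The conditional density of this vector given $\cF_t$ is at most one. For fixed $\vy^t$, the decoding regions of distinct messages are disjoint. Summing over the messages whose posterior probability is below $e^{-\sqrt n}$, we get
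\[
\Pr(\mathcal D\setminus\cG)\le e^{-\sqrt n}(2n^2)^{\ell(n-t)}+c/n\le c/n .
\]
Thus $\Pr(\cG\cap\mathcal D)\ge1-\eps-c/n$. On the other hand, $\imath_t-tg\ge\lambda tP-\sqrt n$ on $\cG$, so \eqref{eq:budget} gives $\Pr(\cG)\le1-\eps+c/\sqrt n$. The error probability given $\cG$ is therefore at most $\delta=c/\sqrt n$. For large $n$ we have $n^2\le e^{1/\delta}$, and so $\log^*(1/\delta)\ge\nu-1$.

Given $\cG$ and $\vy^t$, the message lies in a list of size at most $e^{\sqrt n}$. By Fano's inequality, $\mathsf H(\vM|\vy^n,\cG)\le\log2+\delta\sqrt n\le c$. Now \eqref{eq:key} yields
\[
(1-\eps-c/n)(\log N-tg)\le(1-\eps)\lambda tP+c,
\]
and hence $\log N\le tg+\lambda tP+c=tf(P)+c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:second}]
Let $P=p_\eps-\cJ^*$, and let $\lambda$ and $g=g_\eps>0$ be as in Lemma~\ref{lem:KKT}. We use two standard facts \cite{BCR}. A function defined by a first-order formula in polynomial inequalities is semialgebraic. A continuous semialgebraic function of one variable has a convergent expansion in fractional powers (a Puiseux series) to the right of each interior point of its domain.

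These facts apply to $e^{2f}$, by \eqref{eq:f}. Since the right derivative of $f$ at $P$ is finite, there is $\kappa>0$ such that
\[
f(P+h)=f(P)+\lambda h+O(h^{1+\kappa})\qquad\text{as }h\downarrow0 .
\]
For fixed $\eps$ we have $n-t=(d+1)\log^*n+O(1)$. Taking $h=(n-t)P/t$ gives
\[
tf(nP/t)=tf(P)+\lambda(n-t)P+o(1)=nf(P)-(n-t)g+o(1),
\]
and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tower}]
For $P'>P>0$, concavity and $g>0$ give $f(P')/P'\le\lambda+g/P'<f(P)/P$. Hence the continuous function $\varphi(\tau)=\tau f((p-\cJ^*)/\tau)$ is strictly increasing. It tends to zero as $\tau\to0$ by Lemma~\ref{lem:KKT}, and $\varphi(1)=\CUB(p)$. So $\tau$ exists and is unique.

For $\tau'\in(0,1)$, let $\eps_n=1/\tow(\lfloor(1-\tau')n/(d+1)\rfloor)$. Then $t/n\to\tau'$, and Theorem~\ref{thm:main} gives $\frac1n\log N^*(n,\eps_n,p)\to\varphi(\tau')$. For large $n$ it follows that $\eps_n^*\le\eps_n$ if $\tau'>\tau$, and $\eps_n^*\ge\eps_n$ if $\tau'<\tau$. Let $\tau'\to\tau$.
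\end{proof}

\section{Proofs of Technical Lemmas}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:channel}]
The controller runs \eqref{eq:KF} with the constant gain $K_p$, which produces an estimate $\check\vs_i$. It applies $\vx_i=-\KL\check\vs_i+\PL^{-1/2}\vu_i$. The error $\mathbf d_i=\vs_i-\check\vs_i$ satisfies
\[
\mathbf d_{i+1}=(F-K_pH)\mathbf d_i+\mathbf w_i-K_p\mathbf v_i,\qquad\mathbf d_1=\vs_1,
\]
whatever the inputs are. Let $\tilde\ve_i=\Psi^{-1/2}(H\mathbf d_i+\mathbf v_i)$. The covariance of $\tilde\ve^n$ equals $I$ when $\Sigma_1=\Sigma$, so the part due to $(\mathbf w^n,\mathbf v^n)$ is at most $I$. The part due to $\vs_1$ is $OO^T$, with $O_i=\Psi^{-1/2}H(F-K_pH)^{i-1}\Sigma_1^{1/2}$.

By \eqref{eq:bars},
\begin{align}\label{eq:check}
\check\vs_{i+1}=\bar A\check\vs_i+\bar B\vu_i+K_p\vy_i,\qquad\Psi^{-1/2}\vy_i=\bar C\check\vs_i+D\vu_i+\tilde\ve_i .
\end{align}
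Both terminals can subtract from $\Psi^{-1/2}\vy_i$ the response to the known terms $K_p\vy_j$, $j<i$. By \eqref{eq:decomp}, what remains is the output $\tilde\vy_i$ of \eqref{eq:channel}. In the absence of noise, the maps $\vu\mapsto\vx$ and $\vy\mapsto\tilde\vy$ are causal and time-invariant, with invertible leading coefficients. Hence \eqref{eq:channel} has the same delay as \eqref{eq:SS}.

Since $E\succeq Q$, replacing the terminal weight by $E$ can only increase the cost. With that weight, \eqref{eq:squares} holds with the steady-state matrices, so
\[
n\cJ_n\le c+n\Tr(EW)+\sum_{i=1}^n\E\big|\vu_i+\PL^{1/2}\KL\mathbf d_i\big|^2 .
\]
Write $\mathbf d_i=(\vs_i-\hat\vs_i)+(\hat\vs_i-\check\vs_i)$. The first summand has covariance $\Sigma_i=\Sigma+O(\rho^i)$ and is orthogonal to every square-integrable function of $(\vM,\vy^{i-1})$. The second summand is such a function, and its second moment is $\mathbf{cov}(\mathbf d_i)-\Sigma_i=O(\rho^i)$. By Cauchy--Schwarz, the $i$th term of the sum is at most
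\[
\E|\vu_i|^2+\Tr(\KL^T\PL\KL\Sigma)+c\rho^{i/2}.
\]
Summing over $i$ gives the cost bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:KKT}]
For every matrix $K'$,
\begin{align}\label{eq:minK}
(A-K'C\ \ \ B-K'D)\,X\,(A-K'C\ \ \ B-K'D)^T+K'K'^T=\cR(X)+(K'-K)\Omega(K'-K)^T .
\end{align}
Thus $\cR$ is a minimum of affine maps, attained at $K'=K$. It follows that $\cR$ is concave, and that its derivative at $X$ in a direction $X'$ is $(A-KC\ \ \ B-KD)X'(A-KC\ \ \ B-KD)^T$. In particular, \eqref{eq:f} is a convex problem, and $f$ is concave and nondecreasing.

Choose $K'$ with $A_0=A-K'C$ stable, and $\eta>0$ with $\sqrt{1+\eta}\,A_0$ stable. For feasible $X$, \eqref{eq:minK} gives
\[
X_{11}\preceq(1+\eta)A_0X_{11}A_0^T+c(1+P)I .
\]
Iterating shows that $\|X\|\le c(1+P)$. The feasible set is thus compact, and it contains $X=0$. So the maximum is attained and $0\le f(P)\le c\log(2+P)$.

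\emph{Multipliers.} By controllability, there is $K_1$ such that all eigenvalues of $A_1=A+BK_1$ have modulus greater than one. There is then $Y\succ0$ with $A_1YA_1^T\succ Y$. Let $X^0=\eta\binom{I}{K_1}Y\binom{I}{K_1}^T$. For small $\eta>0$,
\[
\cR(X^0)-X^0_{11}=\eta(A_1YA_1^T-Y)+O(\eta^2)\succ0,
\]
so Slater's condition holds for the Riccati constraint.

Concavity gives $f(P')\le g+\lambda P'$ for all $P'\ge0$. Taking $P'=\Tr X_{22}$ shows that $\lambda\Tr X_{22}=\lambda P$. It also follows that $X$ maximizes $\log\det\Omega-2\lambda\Tr X_{22}$ when the power constraint is removed, and that the maximum is $2g$. By Lagrange duality there is $\Lambda\succeq0$ with $\Tr(\Lambda(\cR(X)-X_{11}))=0$ such that $X$ maximizes
\begin{align}\label{eq:Lagr}
\log\det\Omega-2\lambda\Tr X_{22}+\Tr\big(\Lambda(\cR(X)-X_{11})\big)
\end{align}
over the whole positive semidefinite cone. The derivative of \eqref{eq:Lagr} in the direction $\binom zu\binom zu^T$ is nonpositive, which is \eqref{eq:dissip}. The derivative in the direction $X$ vanishes. By \eqref{eq:minK}, it equals
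\[
\Tr\big(\Omega^{-1}(\Omega-I)\big)-2\lambda P+\Tr\big(\Lambda(\cR(X)-KK^T-X_{11})\big),
\]
which gives \eqref{eq:trace}.

\emph{Strictness.} Iterating \eqref{eq:dissip} with $u=0$ yields
\[
|z|_\Lambda^2\ge\sum_{j\ge0}|C(A-KC)^jz|^2_{\Omega^{-1}} .
\]
The pair $(A-KC,C)$ is observable, so $\Lambda\succ0$ and $A-KC$ is stable. Complementary slackness now forces $\cR(X)=X_{11}$. If $\lambda=0$, then \eqref{eq:dissip} with $z=0$ gives $D=0$ and $B=0$. This is impossible, because the impulse response is nonzero. Hence $\lambda>0$, so $f(P)\ge f(0)+\lambda P>0$ and $\Omega\ne I$. By \eqref{eq:trace},
\[
2g=\log\det\Omega+\Tr\Omega^{-1}-\ell+\Tr(K^T\Lambda K)>0,
\]
since $\log x+1/x>1$ for positive $x\ne1$.

\emph{Uniformity.} On a compact range of $P$, the matrices $X$, $\Omega$ and $K$ are bounded. The derivative $\lambda$ is positive and monotone in $P$, so it is bounded above and away from zero. The value of \eqref{eq:Lagr} at $X^0$ is at most $2g$, which bounds $\Lambda$. Every limit point of $(\Omega,K,\Lambda,\lambda)$ satisfies \eqref{eq:dissip}, and so $A-KC$ is stable at the limit point as well.
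\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
Let $S=(I+\cC^T\cC)^{-1/2}$. We have $\Omega=I+\cC\cC^T$ and $I-\cC^T\Omega^{-1}\cC=S^2$, so
\begin{align}\label{eq:RZ}
\cR(X)=(AZ_1+BZ_2)S^2(AZ_1+BZ_2)^T .
\end{align}
By Lemma~\ref{lem:KKT} this equals $X_{11}=Z_1Z_1^T$. The rows of $(AZ_1+BZ_2)S$ and of $Z_1$ thus have the same Gram matrix, so $(AZ_1+BZ_2)S=Z_1U$ for an orthogonal matrix $U$. Then $\cA=US^{-1}$ satisfies \eqref{eq:factor}, and $|\det\cA|=(\det\Omega)^{1/2}=e^{f(P)}$.

To compare the two optimizations, substitute
\[
\bar X=\begin{pmatrix}I&0\\ \PL^{1/2}\KL&\PL^{1/2}\end{pmatrix}\Upsilon\begin{pmatrix}I&0\\ \PL^{1/2}\KL&\PL^{1/2}\end{pmatrix}^T
\]
in \eqref{eq:UB}. Multiply the last constraint by $\left(\begin{smallmatrix}I&-K_p\\0&\Psi^{-1/2}\end{smallmatrix}\right)$ on the left and by its transpose on the right, and take a Schur complement. The result is \eqref{eq:f} for the realization $(\bar A,\bar B,\bar C,D)$, with $P=p-\cJ^*$. We work in the basis of \eqref{eq:decomp}.

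If $\bar X$ is feasible, its diagonal block $X_u$ for the third state component satisfies $X_u\preceq A_uX_uA_u^T$. Since $A_u$ is stable, $X_u=0$. Deleting the first and third state components then gives a feasible point of \eqref{eq:f} with the same objective. Hence $\CUB(\cJ^*+P)\le f(P)$.

Conversely, all eigenvalues of $\cA$ have modulus at least one, because $\cA^T\cA\succeq I$. Since $A_o$ is stable, the Sylvester equation $Z_0\cA-A_oZ_0=A_{12}Z_1+B_oZ_2$ has a solution. Stack $Z_0$, $Z_1$ and $0$ into a matrix $\bar Z_1$. Then
\[
\bar A\bar Z_1+\bar BZ_2=\bar Z_1\cA,\qquad\bar C\bar Z_1+DZ_2=\cC .
\]
By the computation in \eqref{eq:RZ} and the identity $\cA S^2\cA^T=I$, the matrix $\bar X=\binom{\bar Z_1}{Z_2}\binom{\bar Z_1}{Z_2}^T$ meets the Riccati constraint with equality. It has the same power and objective as $X$, which proves the reverse inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:policy}]
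Let
\[
\vu_i=\PLi^{1/2}(\vx_i+\KLi\hat\vs_i),\qquad\ve_i=\Psi_i^{-1/2}(\vy_i-H\hat\vs_i-J\vx_i).
\]
The normalized innovation $\ve_i$ is standard Gaussian and independent of $\cF_{i-1}$. By orthogonality, the $i$th expectation in \eqref{eq:squares} equals $\E|\vu_i|^2+\Tr(\KLi^T\PLi\KLi\Sigma_i)$. Each time-varying matrix is within $c\omega_i$ of its steady-state value, and $\sum_i\omega_i\le c$. This proves (a).

Define $\bar A_i,\bar B_i,\bar C_i,D_i$ as in \eqref{eq:bars}, using the time-varying matrices. Then \eqref{eq:check} holds for $\hat\vs_i$ and $\ve_i$ with time-varying coefficients. Let $\bar K$ have the blocks $0,K,0$ in the basis of \eqref{eq:decomp}. Starting from $\dhat\vs_1=0$, define
\[
\vpsi_i=\Psi_i^{-1/2}\vy_i-\bar C_i\dhat\vs_i,\qquad\dhat\vs_{i+1}=\bar A_i\dhat\vs_i+K_{p,i}\vy_i+\bar K\vpsi_i .
\]
The map from $\vy^n$ to $\vpsi^n$ is linear, causal and causally invertible. With $\bar\vz_i=\hat\vs_i-\dhat\vs_i$, we have $\vpsi_i=\vmu_i+\ve_i$, where
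\begin{align}\label{eq:tv}
\vmu_i=\bar C_i\bar\vz_i+D_i\vu_i,\qquad\bar\vz_{i+1}=(\bar A_i-\bar K\bar C_i)\bar\vz_i+(\bar B_i-\bar KD_i)\vu_i-\bar K\ve_i .
\end{align}
By \eqref{eq:KF}, $\vy_i$ is $\sum_{j\le i}T_{i-j}\vx_j$ plus a linear function of $\ve^i$, and $\vx_j$ is linear in $(\vu^j,\ve^{j-1})$. Hence $\vpsi_i$, and with it $\vmu_i$, involves only the inputs $\vu^{i-d}$.

The matrix $\Phi=\bar A-\bar K\bar C$ is block triangular, with diagonal blocks $A_o$, $A-KC$ and $A_u$. By Lemma~\ref{lem:KKT} we may assume that $\|\Phi^j\|\le c\rho^{2j}$, uniformly in $P$. In the norm $\sup_{j\ge0}\rho^{-2j}|\Phi^jv|$, the matrix $\bar A_i-\bar K\bar C_i$ has operator norm at most $\rho^2(1+c\omega_i)$. Since $\sum_i\omega_i\le c$, the coefficients of $\vu_j$ and $\ve_j$ in $\vmu_i$ have norm at most $c\rho^{2(i-j)}$. This completes (b).

If the coefficients in \eqref{eq:tv} are replaced by their steady-state values, the output becomes $C\vz_i+D\vu_i$. Replacing one factor at a time shows that the coefficients of $\vu_j$ and $\ve_j$ change by at most
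\[
c\rho^{2(i-j)}\sum_{l=j}^i\omega_l\le c\,\omega_i\rho^{i-j},
\]
where we used $\omega_l\le\rho^{-(i-l)}\omega_i$. All the bounds in (c) now follow from Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
In this proof, $\vY$ denotes a nonnegative random variable with $\E\vY\le c$. It may change at each occurrence, but it does not depend on the running index $j\le t$. We use Ville's inequality: a nonnegative supermartingale that starts at $1$ ever reaches $e^x$ with probability at most $e^{-x}$. The maximum of its logarithm is therefore a variable of type $\vY$.

\underline{Step 1: A pathwise energy inequality.}
Call a sequence a \emph{fluctuation} if its terms have the form
\[
\boldsymbol\beta_i^T\ve_i+\ve_i^T\Theta_i\ve_i-\Tr\Theta_i,
\]
where $\boldsymbol\beta_i$ and $\Theta_i$ are $\cF_{i-1}$-measurable, $|\boldsymbol\beta_i|^2\le c\,\vb_i$ and $\|\Theta_i\|\le c$. Expand $|\vpsi_i|^2_{\Omega^{-1}}+|\vz_{i+1}|^2_\Lambda$ as a polynomial in $\ve_i$. The quadratic part has matrix $\Omega^{-1}+K^T\Lambda K$, whose trace is given by \eqref{eq:trace}. The constant part is controlled by \eqref{eq:dissip} and Lemma~\ref{lem:policy}(c). This gives a fluctuation $\boldsymbol\zeta_i$ with
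\begin{align}\label{eq:onestep}
|\vpsi_i|^2_{\Omega^{-1}}+|\vz_{i+1}|^2_\Lambda\le|\vz_i|^2_\Lambda+2\lambda|\vu_i|^2+(\ell-2\lambda P)+\boldsymbol\zeta_i+c\,\omega_i\vb_i .
\end{align}

We absorb the last term with slowly varying weights. Let $\eta\in(0,1)$ be small enough that $\varrho=1/(1+\eta)\ge\sqrt\rho$, and set
\[
\kappa_i=\frac{\varrho^i+\varrho^{t-i}}\eta,\qquad\alpha_i=\frac1{1+\kappa_i},\qquad 1\le i\le t .
\]
From $\omega_i\le\eta\kappa_i$ and $\kappa_i\le\varrho^{-|i-l|}\kappa_l$ we get
\[
\alpha_i\omega_i\le\eta(1-\alpha_i),\qquad|\alpha_i-\alpha_{i-1}|\le\eta(1-\alpha_i),\qquad1-\alpha_i\le\varrho^{-|i-l|}(1-\alpha_l).
\]
Multiply \eqref{eq:onestep} by $\alpha_i$ and sum over $i\le j$. After summation by parts, the terms in $\vz$ and the terms in $\omega_i$ together contribute at most
\[
c\eta\sum_{i\le j}(1-\alpha_i)\vb_i\le\frac{c\eta}{1-\sqrt\rho}\sum_{l\le j}(1-\alpha_l)\big(1+|\vu_l|^2+|\ve_{l-1}|^2\big),
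\]
where $c$ does not depend on $\eta$. Fix a constant $\eta$ for which the last prefactor is at most $\lambda$. Then $\sum_l(1-\alpha_l)\le\sum_l\kappa_l\le c$, and the contribution is at most $\lambda\sum_{l\le j}(1-\alpha_l)|\vu_l|^2+\vY$. Define
\[
\cE_j=\sum_{i\le j}\frac{1+\alpha_i}2|\vu_i|^2,\qquad\mathbf S_j=\sum_{i\le j}\big(\alpha_i|\vpsi_i|^2_{\Omega^{-1}}-\ell\big).
\]
Since $\ell-2\lambda P\ge0$ and $\alpha_i\le1$, we have shown that
\begin{align}\label{eq:path}
\mathbf S_j\le2\lambda(\cE_j-jP)+\sum_{i\le j}\alpha_i\boldsymbol\zeta_i+\vY\qquad\text{for all }0\le j\le t .
\end{align}

\underline{Step 2: Control of fluctuations.}
Since $\E e^{|\ve_i|^2/4}\le e^{\ell/2}$, Ville's inequality gives $\sum_{i\le j}|\ve_i|^2\le2\ell j+\vY$. Hence $\sum_{i\le j}\vb_i\le c(j+\cE_j)+\vY$.

Let $\boldsymbol\chi_i$ be any fluctuation. Separate its linear and quadratic parts by Cauchy--Schwarz, and recall that $\vb_i\ge1$. The Gaussian moment generating functions then give
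\[
\E[e^{s\boldsymbol\chi_i}|\cF_{i-1}]\le e^{cs^2\vb_i}\qquad\text{for }|s|\le1/c .
\]
Apply Ville's inequality to $\exp\sum_{i\le j}(\pm s\boldsymbol\chi_i-cs^2\vb_i)$ with a small $s>0$. For every fixed $\eta'>0$, we obtain
\begin{align}\label{eq:fluct}
\Big|\sum_{i\le j}\boldsymbol\chi_i\Big|\le\eta'(j+\cE_j)+\vY\qquad\text{for all }0\le j\le t,
\end{align}
where the bound on $\E\vY$ depends on $\eta'$.

Let $\boldsymbol\sigma$ be the largest $j\in\{0,\dots,t\}$ with $\cE_j\le jP/2$. Inequalities \eqref{eq:path} and \eqref{eq:fluct} hold for all $j$ simultaneously, so we may evaluate them at $j=\boldsymbol\sigma$. With a small $\eta'$, this gives $\mathbf S_{\boldsymbol\sigma}\le-\frac34\lambda P\boldsymbol\sigma+\vY$. Consequently,
\begin{align}\label{eq:sigma}
\boldsymbol\sigma\le c\,\boldsymbol\Xi+\vY,\qquad\text{where }\ \boldsymbol\Xi\triangleq\max_{0\le j\le t}\Big(-\mathbf S_j-\frac{\lambda Pj}2\Big).
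\end{align}
The variable $\boldsymbol\Xi$ is a function of $\vpsi^t$ alone. Thus a long period of low energy is visible to the observer.

\underline{Step 3: The auxiliary output law.}
Let $q_0$ be the density under which $\vpsi_1,\dots,\vpsi_t$ are independent, with $\vpsi_i\sim\mathcal N(0,\Omega/\alpha_i)$. Under $q_0$, the increments of $\mathbf S_j$ are independent centered chi-square variables, and for $s\ge0$,
\[
\E_{q_0}e^{-s(\mathbf S_j-\mathbf S_{j-1})}=e^{s\ell}(1+2s)^{-\ell/2}\le e^{\ell s^2}.
\]
Take $s=\lambda P/(2\ell)$. By Ville's inequality, the event $\{\boldsymbol\Xi\ge x\}$ has $q_0$-probability at most $e^{-sx}$. It follows that $q=\frac12e^{s\boldsymbol\Xi/2}q_0$ has total mass at most one.

Let $p_\psi$ be the true density of $\vpsi^t$. Then $\E[q(\vpsi^t)/p_\psi(\vpsi^t)]\le1$, so $\log(q/p_\psi)\le\vY$. The conditional density of $\vpsi^t$ given $\vM$ is $\prod_i(2\pi)^{-\ell/2}e^{-|\ve_i|^2/2}$, and $\imath_t$ is the logarithm of its ratio to $p_\psi$. Using $\sum_i\log(1/\alpha_i)\le\sum_i\kappa_i\le c$ and then \eqref{eq:path}, we get
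\begin{align}\label{eq:idens}
\imath_t&\le tf(P)+\frac12\mathbf S_t-\frac12\sum_{i\le t}(|\ve_i|^2-\ell)-\frac s2\boldsymbol\Xi+\vY\nonumber\\
&\le tg+\lambda\cE_t+\sum_{i\le t}\boldsymbol\chi_i-\frac s2\boldsymbol\Xi+\vY,
\end{align}
where $\boldsymbol\chi_i=\frac12(\alpha_i\boldsymbol\zeta_i-|\ve_i|^2+\ell)$ is a fluctuation.

\underline{Step 4: The positive part.}
The indicator $\mathbf 1_i$ of the event $\{\cE_i>iP/2\}$ is $\cF_{i-1}$-measurable. Hence both $\mathbf 1_i\boldsymbol\chi_i$ and $(1-\mathbf 1_i)\boldsymbol\chi_i$ are fluctuations. The second of these vanishes for $i>\boldsymbol\sigma$. By \eqref{eq:fluct} at $j=\boldsymbol\sigma$ and by \eqref{eq:sigma}, for a small enough constant $\eta'$,
\[
\sum_{i\le t}(1-\mathbf 1_i)\boldsymbol\chi_i\le\eta'(1+P/2)\boldsymbol\sigma+\vY\le\frac s2\boldsymbol\Xi+\vY .
\]
Let $\mathbf U=\sum_{i\le t}\mathbf 1_i\boldsymbol\chi_i$. Then \eqref{eq:idens} becomes
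\[
\imath_t-tg\le\lambda\cE_t+\mathbf U+\vY .
\]
The last index $j$ with $\mathbf 1_j=1$, if there is one, satisfies $j\le2\cE_t/P$. Applying \eqref{eq:fluct} at that index, with a small $\eta'$, gives $|\mathbf U|\le\lambda\cE_t+\vY$. In particular,
\[
0\le\lambda\cE_t+\mathbf U+\vY .
\]
The last two displays together bound $(\imath_t-tg)^+$. Since $\mathbf U$ is a sum of integrable martingale differences, its mean is zero, and so
\begin{align}\label{eq:pos}
\E\big[(\imath_t-tg)^+\big]\le\lambda\,\E\cE_t+c .
\end{align}

It remains to account for $\cB$. For $l\le t$ we have $\kappa_l\ge\rho^{t-l}$, and hence $1-\alpha_l\ge\rho^{t-l}/2$. For $i>t$, Lemma~\ref{lem:policy}(c) then gives
\[
\E|\vmu_i|^2\le c+c\sum_{l\le t}\rho^{t-l}\E|\vu_l|^2+c\sum_{l>t}\E|\vu_l|^2\le c+c\Big(\sum_{l=1}^n\E|\vu_l|^2-\E\cE_t\Big).
\]
Adding a small multiple of this bound to \eqref{eq:pos} proves the lemma.
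\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rounds}]
Write $\vo^j=(\vo_0,\dots,\vo_j)$, and let $\delta_j$ be the least error probability of an estimate of $\vM$ from $\vo^j$. If $\delta_0=0$ there is nothing to prove, so assume that $\delta_0>0$.

\emph{One round gains at most one exponential.} Suppose that $\delta_{j-1}>0$. Given $\vo^{j-1}$, let $\vM'$ be an independent copy of $\vM$, and put
\[
\mathbf f=\phi_j(\vM,\vo^{j-1})-\phi_j(\vM',\vo^{j-1}).
\]
Then $\Pr(\vM\ne\vM')\ge\delta_{j-1}$ and $\E|\mathbf f|^2\le2\cB$. By Markov's inequality, with probability at least $\delta_{j-1}/2$ we have both $\vM\ne\vM'$ and $|\mathbf f|^2\le4\cB/\delta_{j-1}$.

The Bretagnolle--Huber inequality \cite[Lemma 2.6]{Tsybakov} states that, in any test between two laws at relative entropy $x$, the two error probabilities sum to at least $\frac12e^{-x}$. Here $x=|\mathbf f|^2/2$. Since $\vM$ and $\vM'$ are exchangeable given $\vo^{j-1}$,
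\[
\delta_j\ge\frac14\E\big[1\{\vM\ne\vM'\}\,e^{-|\mathbf f|^2/2}\big]\ge\frac{\delta_{j-1}}8e^{-2\cB/\delta_{j-1}}\ge e^{-5\cB/\delta_{j-1}} .
\]
In particular, all $\delta_j$ are positive. Put $\kappa_j=10\cB/\delta_j$. As $10\cB\le\kappa_{j-1}\le e^{\kappa_{j-1}/2}$, we obtain
\[
\kappa_j\le10\cB\,e^{\kappa_{j-1}/2}\le e^{\kappa_{j-1}} .
\]
By hypothesis $\log^*\kappa_\nu\ge\nu-1$, so backward induction gives $\log^*\kappa_j\ge j-1$ for all $j$. A weak consequence is
\begin{align}\label{eq:deltaj}
\delta_j\le c\,\cB\,4^{-j}.
\end{align}

\emph{The information in one round.} Reveal whether the best estimate from $\vo^{j-1}$ is correct. This costs the binary entropy $\mathsf H_2(\delta_{j-1})$. If the estimate is correct, the message is known. If it is wrong, the conditional mean of $|\phi_j|^2$ is at most $\cB/\delta_{j-1}$. The Gaussian maximum-entropy bound therefore gives
\[
I(\vM;\vo_j|\vo^{j-1})\le\mathsf H_2(\delta_{j-1})+\delta_{j-1}\frac{(d+1)\ell}2\log\Big(1+\frac{\cB}{\delta_{j-1}}\Big)\le c\,(1+\log\cB)\sqrt{\delta_{j-1}} .
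\]
By \eqref{eq:deltaj},
\[
\sum_j\sqrt{\delta_j}\le\sum_{j\ge0}\min\{1,c\sqrt{\cB}\,2^{-j}\}\le c\,(1+\log\cB).
\]
The chain rule completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The convex optimization of \cite{RS}, together with the delay of the plant, determines the largest code for an LQG system up to a constant factor, and an explicit scheme attains this size. We have not evaluated the constant. The boundary budget $p=\cJ^*$ and the zero-rate regime $t/n\to0$ are not covered. The results also rely on the cost being constrained in expectation, as in \cite{RS}, since the scheme abandons some messages and uses rare inputs of very large amplitude. The second-order behavior under a cost constraint that must hold with high probability is a natural next question.

\appendices
\section{Regularity conditions}
The standing assumption of Section~\ref{sec:prelim} holds under the following standard conditions \cite{KSH}. If $(F,H)$ is detectable and $(F-LV^{-1}H,\,W-LV^{-1}L^T)$ is stabilizable, the filtering recursion converges to its stabilizing solution from every $\Sigma_1\succeq0$. If $(F,G)$ and $(F^T,Q)$ are stabilizable, the control recursion converges to its stabilizing solution.

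Convergence to a stabilizing solution is always geometric. Indeed, the derivatives of the two Riccati maps at these solutions are the congruences by the stable matrices $F-K_pH$ and $(F-G\KL)^T$. Thus $\|\Sigma_i-\Sigma\|\le c\rho^i$ and $\|E_i-E\|\le c\rho^{n-i}$. Since $\Psi_i\succeq V\succ0$ and $\PLi\succeq R\succ0$, the same bounds hold for the gains and for the matrix square roots used above.

\end{document}
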